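\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}

\title{The chord Sobolev inequalities by a single reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the sharp chord Sobolev inequalities of Ba\^eta and Cai, including the cases of equality. It uses no rearrangement theorem, no iteration of symmetrizations, and no compactness theorem for sets or functions. We compare a ball that best fits a set with the mirror images of that ball. This yields one reflection that improves the set by a definite amount, and both the inequality and its equality cases follow. We also obtain the logarithmic endpoint without the fractional Sobolev hypothesis of the original statement.
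\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$ and let $\omega_n$ be the volume of the unit ball of $\R^n$. Throughout, $f\colon\R^n\to[0,\infty)$ is measurable and not almost everywhere zero. For $\alpha>0$ put
\[
J_\alpha(f)=\iint\frac{\min\{f(x),f(y)\}}{|x-y|^{n-\alpha}}\,dx\,dy,
\qquad
\sigma_{n,\alpha}=\frac{n2^{\alpha}\pi^{\frac{n-\alpha-1}{2}}\,\Gamma(\frac{\alpha+1}{2})\,\Gamma(\frac n2+1)^{\frac\alpha n}}{\alpha\,\Gamma(\frac{n+\alpha}{2}+1)} .
\]
The function $\alpha\mapsto\alpha\sigma_{n,\alpha}$ extends smoothly to $\alpha=0$, where it equals $n\omega_n$. Put
\[
\sigma_0=\frac{d}{d\alpha}\Big|_{\alpha=0}(\alpha\sigma_{n,\alpha})-n\omega_n\Gamma'(1).
\]
We prove the main theorem of Ba\^eta and Cai \cite{BC}, Theorem A, and its two companions.

\begin{ThmA}
If $0<\alpha<n$ and $f\in L^{\frac n{n+\alpha}}(\R^n)$, then
\[
J_\alpha(f)\le\sigma_{n,\alpha}\|f\|_{\frac n{n+\alpha}}.
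\]
Equality holds if and only if $f=c\one_B$ almost everywhere, for a constant $c$ and a ball $B$.
\end{ThmA}

\begin{ThmB}
If $\alpha>n$ and $f\in L^1(\R^n)\cap L^\infty(\R^n)$, then
\[
J_\alpha(f)\ge\sigma_{n,\alpha}\|f\|_1^{\frac{n+\alpha}n}\|f\|_\infty^{-\frac\alpha n},
\]
with the same cases of equality.
\end{ThmB}

\begin{ThmC}
If $\|f\|_1=1$ and $f\log f\in L^1(\R^n)$, then
\[
L(f):=\iint\frac{\min\{f(x),f(y)\}-f(x)e^{-|x-y|}}{|x-y|^n}\,dx\,dy\le\sigma_0-\omega_n\int f\log f,
\]
with the same cases of equality. Here $L(f)$ exists as a Lebesgue integral in $[-\infty,\infty)$.
\end{ThmC}

\subsection*{Previous proofs}
In \cite{BC}, Theorems A and B are deduced from the Riesz rearrangement inequality \cite[Theorem 3.7]{LL} and Burchard's description of its equality cases \cite{Bu}. Theorem C is proved there under the extra assumption that $f\in W^{\beta,1}(\R^n)$ for some $\beta\in(0,1)$. Its proof also uses radial mean bodies, chord entropy inequalities and an approximation argument.

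The geometric difficulty lies in a classical fact, stated below as Proposition~\ref{p:ball}: among sets $E$ of given volume, balls are the only maximizers of $\int_E\int_Ek(|x-y|)\,dx\,dy$ when $k$ is strictly decreasing. There are two standard routes to it.

The first proves the one-dimensional Riesz inequality and shows that suitable repeated Steiner symmetrizations converge to a ball \cite{BLL}. Equality is then settled by Lieb's strict rearrangement theorem \cite{Li}.

The second, which is the simplest we know of, uses polarization \cite{BT,Be}. One proves a two-point inequality, and then shows that iterated polarizations approximate the symmetric rearrangement, by compactness \cite{BT,BrS} or by an estimate for random polarizations \cite{BF}. Equality needs a further argument. One can use a characterization of radially decreasing functions by reflections \cite[Lemma 2.8]{BuS}, as explained in \cite{BH}, or a comparison with the second moment \cite{YY}.

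\subsection*{What is new}
We keep only the two-point inequality (Lemma~\ref{l:flip}). The convergence theorem and the separate analysis of equality are both replaced by one elementary estimate, Lemma~\ref{l:best}. It says that a set which is far from every ball sticks out of one of its mirror images by a definite amount on \emph{both} sides of the mirror. This is a quantitative version, for sets, of the characterization in \cite{BuS}. It implies that almost maximizers are almost balls. So we never iterate a symmetrization, and we do not need to know beforehand that a maximizer exists.

To our knowledge, this estimate and the resulting proof are new, as is Theorem C without the assumption $f\in W^{\beta,1}$. The two steps of Lemma~\ref{l:best} have precedents in other uses. Burchard and Fortier \cite{BF} average over reflections to prove convergence of iterated polarizations. Brasco and Magnanini \cite{BM} reflect a best-fitting ball in order to locate its center. The passage from sets to functions is by level sets, as in \cite{BC}, combined with a classical one-variable device going back to Hardy, Littlewood and P\'olya. No result from the references is assumed in the proofs.

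\section{One reflection}

Without loss of generality, all sets and functions are Borel. Balls are open, and ``$E$ is a ball'' is meant up to a null set. We write $B_R=\{|x|<R\}$, and $E^*$ for the ball centered at $0$ with $|E^*|=|E|$.

In this section $0<|E|<\infty$. We fix a strictly decreasing $k\colon(0,\infty)\to\R$ of constant sign, such that $k(|z|)$ is locally integrable on $\R^n$, and put
\[
W(E)=W_k(E)=\int_E\int_Ek(|x-y|)\,dx\,dy .
\]

Let $\tau$ be the reflection in an affine hyperplane, with open sides $H$ and $\tau H$. It splits $E$ into a symmetric part $S$ and two \emph{overhangs} $P$ and $Q$:
\[
S=E\cap\tau E,\qquad P=(E\setminus\tau E)\cap H,\qquad Q=(E\setminus\tau E)\cap\tau H .
\]
Flipping one overhang gives the \emph{polarization} $E'=S\cup P\cup\tau Q$. For $x\in H$ and $y\in\tau H$ we have $|x-\tau y|<|x-y|$. Hence
\[
\Delta(x,y):=k(|x-\tau y|)-k(|x-y|)>0\quad\text{almost everywhere on }H\times\tau H.
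\]

\begin{lemma}\label{l:flip}
We have $|E'|=|E|$ and $\diam E'\le\diam E$. If $W(E)$ is finite, then
\[
W(E')=W(E)+2\iint_{P\times Q}\Delta .
\]
\end{lemma}

\begin{proof}
The set $\tau Q$ is disjoint from $E$, so $|E'|=|E|$. The set $S\cup P$ does not move, and $S\cup\tau Q=\tau(S\cup Q)$ is congruent to $S\cup Q$. The only remaining pairs have one point $x\in P$ and one point $y\in Q$. Their distance drops from $|x-y|$ to $|x-\tau y|$.
\end{proof}

To gain from a flip, we need both overhangs to be large. Call $B$ a \emph{best ball} for $E$ if it maximizes $|E\cap B|$ among balls of volume $|E|$. A best ball exists and meets $E$, because the function $a\mapsto|E\cap(E^*+a)|$ is continuous, is not identically zero, and vanishes at infinity. Put
\[
\delta(E)=|E\setminus B|=|B\setminus E|.
\]
Thus $\delta(E)=0$ if and only if $E$ is a ball.

\begin{lemma}\label{l:best}
Translate $E$ so that a best ball $B$ is centered at $0$, and let $B_R\supset B$. Then there is a reflection whose overhangs satisfy
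\[
\min\{|P|,|Q|\}\ge c_nR^{-n}\,|B\setminus E|\,\big|(E\cap B_R)\setminus B\big|,
\qquad c_n=\frac1{2^{n+1}n\omega_n}.
\]
\end{lemma}

\begin{proof}
Put $U=B\setminus E$ and $V=(E\cap B_R)\setminus B$. We first show that every reflection $\tau$ satisfies
\begin{equation}\label{e:both}
\min\{|P|,|Q|\}\ge|V\cap\tau U| .
\end{equation}
Name the sides so that $0\in\overline H$. Then the crescent $C=B\setminus\tau B$ lies in $H$, and $\tau C=\tau B\setminus B$ lies in $\tau H$. Since $B$ is a best ball, $|E\cap B|\ge|E\cap\tau B|$, that is, $|E\cap C|\ge|E\cap\tau C|$. The symmetric part $S$ contributes equally to the two sides, so
\[
|P\cap C|\ge|Q\cap\tau C| .
\]
A point of $V\cap\tau U$ lies in $E\setminus\tau E$ and in $\tau B\setminus B$, hence in $Q\cap\tau C$. This proves \eqref{e:both}.

Now we average over $\tau$. For $u\in\Sph$ and $t\in\R$, let $\tau_{u,t}x=x+(t-2x\cdot u)u$ be the reflection in $\{x\cdot u=t/2\}$. Fix $x\in U$. If $y=x+su\in V$ with $s>0$, then $s\le2R$, and $y=\tau_{u,t}x$ for $t=s+2x\cdot u=(x+y)\cdot u\in[-2R,2R]$. Polar coordinates about $x$ therefore give
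\[
|V|=\int_{\Sph}\int_0^{2R}\one_V(x+su)\,s^{n-1}\,ds\,du
\le(2R)^{n-1}\int_{\Sph}\int_{-2R}^{2R}\one_V(\tau_{u,t}x)\,dt\,du .
\]
Integrating over $x\in U$, we get
\[
|U|\,|V|\le(2R)^{n-1}\int_{\Sph}\int_{-2R}^{2R}|V\cap\tau_{u,t}U|\,dt\,du .
\]
The domain of integration has measure $4n\omega_nR$. Hence $|V\cap\tau U|\ge c_nR^{-n}|U||V|$ for some $\tau=\tau_{u,t}$, and \eqref{e:both} completes the proof.
\end{proof}

\begin{proposition}\label{p:ball}
We have $W(E)\le W(E^*)$, with equality if and only if $E$ is a ball.
\end{proposition}

\begin{proof}
Suppose first that $E$ is bounded, and let $D=\max\{\diam E,\diam E^*\}$. Let $\mathcal F$ be the family of sets with volume $|E|$ and diameter at most $D$. Put $M=\sup_{\mathcal F}W$ and $\kappa=\int_{B_D}|k(|z|)|\,dz$. Then $|W(F)|\le\kappa|E|$ for $F\in\mathcal F$, so $M$ is finite. Fix $\eta>0$ and consider any $F\in\mathcal F$, with best ball $B$.

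\emph{Case 1: $\delta(F)\le\eta$.} Both $W(F)$ and $W(B)$ differ from $W(F\cap B)$ by at most $2\kappa\eta$. Hence $W(F)\le W(E^*)+4\kappa\eta$.

\emph{Case 2: $\delta(F)>\eta$.} Since $B$ meets $F$, the concentric ball of radius $2D$ contains $F$. Lemma~\ref{l:best} gives a reflection with
\[
|P\times Q|\ge a:=\big(c_n(2D)^{-n}\eta^2\big)^2.
\]
Choose new coordinates in which $H=\{x_n>0\}$ and the origin lies on a segment joining $P$ to $Q$. Then $P\times Q$ is contained in
\[
\Omega=\{(x,y):|x|\le D,\ |y|\le D,\ x_n>0>y_n\},
\]
and neither $\Omega$ nor $\Delta$ depends on $F$. As $\Delta>0$ almost everywhere on $\Omega$, there is $\varepsilon>0$, independent of $F$, with $|\Omega\cap\{\Delta<\varepsilon\}|\le a/2$. By Lemma~\ref{l:flip}, $F'\in\mathcal F$ and $W(F')\ge W(F)+\varepsilon a$. Hence $W(F)\le M-\varepsilon a$.

Taking the supremum over $F$, we obtain
\[
M\le\max\{W(E^*)+4\kappa\eta,\ M-\varepsilon a\}.
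\]
Thus $W(E)\le M\le W(E^*)+4\kappa\eta$, and we let $\eta\to0$. For unbounded $E$, apply this result to $E\cap B_j$ and use monotone convergence on both sides as $j\to\infty$.

Balls give equality. If $W(E)=W(E^*)$ and $E$ is not a ball, then Lemma~\ref{l:best} with $R$ large gives a reflection with $|P|,|Q|>0$. By Lemma~\ref{l:flip}, $W(E')>W(E^*)$. This contradicts the inequality just proved, applied to $E'$.
\end{proof}

\section{Proofs of Theorems A and B}

Let $\alpha>0$ and $p=n/(n+\alpha)\in(0,1)$. To compute $J_\alpha(\one_{B_1})$, write $y=x+su$ in polar coordinates about $x$. For fixed $u$, a chord of length $\ell$ parallel to $u$ contributes $\int_0^\ell\int_0^hs^{\alpha-1}\,ds\,dh=\ell^{\alpha+1}/(\alpha(\alpha+1))$. By the beta integral,
\begin{align*}
J_\alpha(\one_{B_1})
&=\frac{n\omega_n}{\alpha(\alpha+1)}\int_{\{z\in\R^{n-1}:\,|z|<1\}}\big(2\sqrt{1-|z|^2}\big)^{\alpha+1}dz\\
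&=\frac{n\omega_n2^\alpha\pi^{\frac{n-1}2}\,\Gamma(\frac{\alpha+1}2)}{\alpha\,\Gamma(\frac{n+\alpha}2+1)}
=\sigma_{n,\alpha}\,\omega_n^{1/p}.
\end{align*}
(For $n=1$ the integral means evaluation at $z=0$.) By scaling, every ball $B$ satisfies
\begin{equation}\label{e:ball}
J_\alpha(\one_B)=\sigma_{n,\alpha}|B|^{1/p}.
\end{equation}
In particular, the functions $c\one_B$ give equality in Theorems A and B.

For $t>0$ let $E_t=\{f>t\}$ and $m(t)=|E_t|$, which is finite under the hypotheses of each theorem. Since $\min\{f(x),f(y)\}=\int_0^\infty\one_{E_t}(x)\one_{E_t}(y)\,dt$, we have
\begin{equation}\label{e:layer}
J_\alpha(f)=\int_0^\infty J_\alpha(\one_{E_t})\,dt .
\end{equation}

\begin{proof}[Proof of Theorem A]
The function $G(t)=\int\min\{f,t\}^p\,dx=\int_0^tps^{p-1}m(s)\,ds$ is absolutely continuous and increases from $0$ to $\|f\|_p^p$. It satisfies
\begin{equation}\label{e:G}
G(t)-t^pm(t)=\int_{\{f\le t\}}f^p\ge0 .
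\end{equation}
Therefore
\[
\|f\|_p=\int_0^\infty(G^{1/p})'\,dt=\int_0^\infty\Big(\frac{G(t)}{t^p}\Big)^{\frac1p-1}m(t)\,dt
\ge\int_0^\infty m(t)^{1/p}\,dt\ge\frac{J_\alpha(f)}{\sigma_{n,\alpha}} .
\]
The last step uses \eqref{e:ball}, \eqref{e:layer} and Proposition~\ref{p:ball} with $k(r)=r^{\alpha-n}$.

Suppose equality holds throughout. By \eqref{e:G}, the set $\{0<f\le t\}$ is null for almost every $t<\|f\|_\infty$, so $f=c\one_E$ for some $c>0$ and some set $E$. By Proposition~\ref{p:ball}, $E$ is a ball.
\end{proof}

\begin{proof}[Proof of Theorem B]
Use \eqref{e:ball}, \eqref{e:layer} and Proposition~\ref{p:ball} with $k(r)=-r^{\alpha-n}$, followed by Jensen's inequality:
\[
\frac{J_\alpha(f)}{\sigma_{n,\alpha}}\ge\int_0^{\|f\|_\infty}m(t)^{1/p}\,dt\ge\|f\|_1^{1/p}\,\|f\|_\infty^{1-1/p}.
\]
Equality forces $m$ to be constant almost everywhere on $(0,\|f\|_\infty)$, so $f=c\one_E$. By Proposition~\ref{p:ball}, $E$ is a ball.
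\end{proof}

\section{Proof of Theorem C}

Write $r=|x-y|$. The numerator in $L(f)$ equals
\begin{equation}\label{e:split}
\min\{f(x),f(y)\}\,(1-e^{-r})-(f(x)-f(y))_+\,e^{-r}.
\end{equation}
For a set $E$ with $0<|E|<\infty$, this gives $L(\one_E)=W(E)-T(E)$, where
\[
W(E)=\int_E\int_E\frac{1-e^{-r}}{r^n}\,dy\,dx,\qquad
T(E)=\int_E\int_{\R^n\setminus E}\frac{e^{-r}}{r^n}\,dy\,dx .
\]

\emph{Sets.} The kernel $(1-e^{-r})r^{-n}$ is positive, strictly decreasing, and at most $\min\{r^{1-n},r^{-n}\}$. By Proposition~\ref{p:ball} and polar coordinates,
\begin{equation}\label{e:W}
W(E)\le W(E^*)\le C_n|E|\,(1+\log_+|E|),
\end{equation}
and the first inequality is strict unless $E$ is a ball. Next, for $k_\varepsilon(r)=e^{-r}(r+\varepsilon)^{-n}$ we have
\[
\int_E\int_{\R^n\setminus E}k_\varepsilon(r)\,dy\,dx=|E|\int_{\R^n}k_\varepsilon(|z|)\,dz-W_{k_\varepsilon}(E).
\]
Proposition~\ref{p:ball} and monotone convergence as $\varepsilon\downarrow0$ give $T(E)\ge T(E^*)$.

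For a ball $B$ we have $|B\setminus(B+z)|=O(|z|)$. So the integrals $W(B)$ and $T(B)$ are finite, and they stay finite if the integrands are multiplied by $1+r$. As $r^\alpha\le1+r$ for $0<\alpha\le1$, dominated convergence and \eqref{e:ball} give
\begin{align*}
L(\one_B)&=\lim_{\alpha\downarrow0}\iint\one_B(x)\big(\one_B(y)-e^{-r}\big)r^{\alpha-n}\,dx\,dy\\
&=|B|\lim_{\alpha\downarrow0}\frac{\alpha\sigma_{n,\alpha}|B|^{\alpha/n}-n\omega_n\Gamma(1+\alpha)}{\alpha}
=|B|\,(\sigma_0+\omega_n\log|B|).
\end{align*}
We conclude that
\begin{equation}\label{e:logset}
L(\one_E)\le|E|\,(\sigma_0+\omega_n\log|E|),
\end{equation}
with equality exactly for balls. (Up to normalization, this is the isoperimetric inequality for the $0$-fractional perimeter, which was derived from the Riesz inequality in \cite{DNP}.)

\emph{Functions.} Let $E_t$ and $m(t)$ be as before. Then $\int_0^\infty m\,dt=1$, $m(t)\le1/t$, and
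\[
\int_0^\infty m(t)\,|\log t|\,dt=\int_{\R^n}\int_0^{f(x)}|\log t|\,dt\,dx\le\int_{\R^n}\big(f+|f\log f|\big)<\infty .
\]
Thus $\int_0^\infty W(E_t)\,dt<\infty$ by \eqref{e:W}. Apply Tonelli's theorem to each term of \eqref{e:split}, using $(f(x)-f(y))_+=\int_0^\infty\one_{E_t}(x)\one_{\R^n\setminus E_t}(y)\,dt$. This shows that $L(f)$ exists in $[-\infty,\infty)$ and, together with \eqref{e:logset}, that
\[
L(f)=\int_0^\infty L(\one_{E_t})\,dt\le\sigma_0+\omega_n\int_0^\infty m\log m\,dt .
\]
Finally, \eqref{e:G} also holds with $p=1$. It then says that $m(t)\le G(t)/t$, where $G(t)=\int_0^tm(s)\,ds$. Hence
\begin{align*}
\int_0^\infty m\log m\,dt&\le\int_0^\infty G'\log G\,dt-\int_0^\infty m(t)\log t\,dt\\
&=\int_0^1\log s\,ds-\int_{\R^n}(f\log f-f)=-\int_{\R^n}f\log f .
\end{align*}
This proves the inequality. As in Theorem A, equality forces $f=c\one_E$ by \eqref{e:G}, and then $E$ is a ball by \eqref{e:logset}. Conversely, $f=\one_B/|B|$ gives equality at every step. \qed

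\end{document}
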